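\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\vt}{\widetilde v}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{A Short Proof of the Linear Stability of Shock Waves\\
for the Nonlinear Schr\"odinger--Inviscid Burgers System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonlinear Schr\"odinger equation coupled to the inviscid Burgers equation, linearized at a stationary entropy shock. Amorim, Dias, Figueira, and LeFloch proved that this linear problem, whose solutions carry a Dirac mass on the shock, is well posed. We give a short proof of their theorem, without regularization or compactness. Their solution space is shown to be the domain of a semigroup generator on $H^{-1}\times H^{-1}$, and a triangular change of unknown turns the coupling into a bounded perturbation. The proof also gives continuity in time and allows $L^2$ data for the long wave.
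\end{abstract}

\section{Introduction}

\subsection{Background}

Among the models of Benney \cite{Benney} for a complex short wave $u$ interacting with a real long wave $v$ is the \emph{Schr\"odinger--inviscid Burgers system}
\begin{equation}\label{eq:SB}
\begin{aligned}
iu_t+u_{xx}&=vu-\eps|u|^2u,\\
v_t+(v^2)_x&=\eps(|u|^2)_x .
\end{aligned}
\end{equation}
Dias, Figueira, and Oliveira \cite{DFO1} constructed strong solutions for short times. Amorim, Dias, Figueira, and LeFloch \cite{ADFL} then considered solutions containing a shock and proved that these are \emph{linearly stable}: on every bounded time interval, the linearized system has a unique solution, controlled by its initial data. A corresponding result for solitary waves, with a cubic flux, was later obtained by the same method in \cite{DFO2}.

Linearizing at a shock produces a transport equation with a discontinuous velocity, whose solutions concentrate on the discontinuity. Measure solutions of such equations were introduced by LeFloch \cite{LeFloch}; general theories are due to Poupaud and Rascle \cite{PR} and to Bouchut and James \cite{BJ}. In the case of \eqref{eq:SB} the resulting Dirac mass enters the Schr\"odinger equation as a source, while a derivative of the Schr\"odinger unknown is fed back into the transport equation.

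\subsection{Objective of this paper}

Our purpose is to give a simpler proof of the main result of \cite{ADFL}, Theorem~3.3 there. The original proof, which is the only one we know of, smooths the shock and solves a time-differentiated auxiliary system by Kato's theory. It continues with two families of energy estimates, one to extend the smooth solutions and one to pass to a weak limit. The singular part of the limit is then identified through the structure theorem for distributions supported on a line, and uniqueness is treated by a further estimate.

We replace these steps by two observations.
\begin{enumerate}
\item The linearized Burgers operator generates a semigroup on $H^{-1}$, with domain $L^2\oplus\RR\delta$. This takes one integration by parts and one first-order linear ordinary differential equation. The weak solutions of \cite{ADFL} thereby become classical solutions of an evolution equation in $H^{-1}\times H^{-1}$.
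\item After a triangular change of unknown, all the coupling terms are bounded on $H^{-1}\times H^{-1}$.
\end{enumerate}
Existence, uniqueness, the form of the singularity, and the stability estimate then follow together. No result of \cite{ADFL} is used. The only outside tools, apart from basic functional analysis, are the three textbook facts on semigroups stated in Section~\ref{sec:21}.

Several ingredients have earlier sources. The class of solutions comes from \cite{LeFloch,ADFL}. The $H^{-1}$ bounds on time derivatives, and the use of the entropy condition to give a sign to boundary terms, appear in \cite{ADFL}. Perturbations that are bounded on the domain of a generator were studied by Desch and Schappacher \cite{DS}, and our conjugation is a nilpotent instance of a standard device of that theory; see \cite[Sections III.1 and III.3]{EN}. It may also be read as a linear normal form in the spirit of Shatah \cite{Shatah}. Our contribution is to identify the domain in the first observation, which makes this device applicable.

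\subsection{Outline of this paper}

We first recall the reference solution. Given $b\in\RR$ and $\eps>0$, it is $(e^{ibt}r(x),\varphi(x))$, where the real $C^1$ function $r$ and the shock $\varphi$ satisfy
\begin{equation}\label{eq:profile}
r''=(b+\varphi)\,r-\eps r^3,\qquad \varphi=-\sgn(x)\sqrt{1+\eps r^2}\qquad (x\neq0).
\end{equation}
The values $r(0)$ and $r'(0)$ prescribed in \cite{ADFL} play no role here. On each half-line $\pm x>0$ the quantity
\[
\frac12(r')^2+\frac{\eps}{4}r^4-\frac b2r^2\pm\frac1{3\eps}(1+\eps r^2)^{3/2}
\]
is constant. Since the quartic term dominates for large $|r|$, the solution $r$ is global, and $r,r'$ are bounded. Hence
\begin{equation}\label{eq:H}
\begin{gathered}
r\in W^{1,\infty}(\RR),\qquad \varphi\ \text{is bounded and Lipschitz on each half-line},\\
\varphi\ge1\ \text{ for }x<0,\qquad \varphi\le-1\ \text{ for }x>0 .
\end{gathered}
\end{equation}
We shall use nothing else about $r$ and $\varphi$. The explicit bounded profiles considered in \cite{ADFL} for $\eps=0$ satisfy \eqref{eq:H} too.

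Section~\ref{sec:2} treats the Schr\"odinger and transport equations without coupling. Section~\ref{sec:3} states the main theorem and restores the coupling.

\section{Linearized stability for an uncoupled system}\label{sec:2}

\subsection{Stability statement}\label{sec:21}

Function spaces are taken on the line, and a subscript $\CC$ indicates complex values. All spaces are regarded as real vector spaces, and $\langle f,g\rangle$ is the duality between $H^{-1}$ and $H^1$ which extends $\Real\int f\,\overline g\,dx$. With $\delta$ the Dirac mass at $x=0$, set
\[
M=\big\{v=\vt+\Psi\delta\ :\ \vt\in L^2,\ \Psi\in\RR\big\},
\qquad \|v\|_M=\|\vt\|_{L^2}+|\Psi|,
\]
and
\[
D=H^1_\CC\times M,\qquad E=H^{-1}_\CC\times H^{-1}.
\]
The Banach space $D$ is continuously and densely embedded in $E$.

Let $\lambda=1+\|\varphi\|_{L^\infty}+\|\varphi'\|_{L^\infty}$, where $\varphi'$ always means the derivative on $\RR\setminus\{0\}$. Define
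\[
Au=-u_{xx}+(\varphi+\lambda)u,\qquad
\Gamma v=\lambda v+2(\varphi\vt)_x,\qquad
L(u,v)=(-iAu,\,-\Gamma v).
\]
Thus $L$ is bounded from $D$ to $E$. The definition of $\Gamma$ incorporates the convention $\varphi\delta=0$ of \cite{LeFloch,ADFL}.

\begin{proposition}[The uncoupled system]\label{prop}
Assume \eqref{eq:H}. Then $L$ is an isomorphism from $D$ onto $E$ and, as an operator in $E$ with domain $D$, it generates a strongly continuous semigroup.
\end{proposition}

We shall use the following facts, valid for operators in a Hilbert space $E$; see Pazy \cite{Pazy}.
\begin{itemize}
\item[(S1)] (Lumer--Phillips; Theorem 1.4.3.) Suppose that $L$ is densely defined, that $(LU,U)\le0$ on its domain, and that $\mu-L$ is onto for some $\mu>0$. Then $L$ generates a strongly continuous semigroup.
\item[(S2)] (Theorem 3.1.1.) The sum of a generator and a bounded operator is a generator, with the same domain.
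\item[(S3)] (Theorems 1.2.2, 1.2.4, and 4.1.3.) If $\Lcal$ generates $S(t)$, then $\|S(t)\|\le Ce^{Ct}$ for some $C$. For $U_0$ in the domain of $\Lcal$, the function $U(t)=S(t)U_0$ is the only solution in $C^1([0,T];E)$, with values in that domain, of $U_t=\Lcal U$, $U(0)=U_0$. Moreover, $\Lcal U(t)=S(t)\Lcal U_0$.
\end{itemize}

\subsection{Proof of stability}

\begin{proof}[Proof of Proposition~\ref{prop}]
\emph{Step 1. The Schr\"odinger operator.} Since $1\le\varphi+\lambda\le2\lambda$, the form $\langle Au,w\rangle$ is an equivalent scalar product on $H^1_\CC$. By the Riesz theorem, $A:H^1_\CC\to H^{-1}_\CC$ is an isomorphism, and $(f,g)_A=\langle f,A^{-1}g\rangle$ is an equivalent scalar product on $H^{-1}_\CC$. As $A$ commutes with multiplication by $i$,
\begin{equation}\label{eq:skew}
(u,iAu)_A=\langle u,iu\rangle=0,\qquad u\in H^1_\CC .
\end{equation}

\emph{Step 2. The operator $\Gamma$ is positive.} On the real space $H^{-1}$ we use the usual scalar product $(f,g)_{H^{-1}}=\langle f,(1-\partial_x^2)^{-1}g\rangle$. Given $v\in M$, let $w=(1-\partial_x^2)^{-1}v$, so that $\|w\|_{H^1}=\|v\|_{H^{-1}}$. On each open half-line, $w-w_{xx}=\vt\in L^2$, and so $w$ is of class $H^2$ there. Integrating by parts on the two half-lines gives
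\[
\begin{aligned}
\big(2(\varphi\vt)_x,v\big)_{H^{-1}}
&=-2\int_{x\ne0}\varphi\,(w-w_{xx})\,w_x\,dx\\
&=-\int_{x\neq0}\big(2\varphi ww_x+\varphi'w_x^2\big)\,dx
+\varphi(0-)\,w_x(0-)^2-\varphi(0+)\,w_x(0+)^2 .
\end{aligned}
\]
Both boundary terms are nonnegative, by the entropy condition $\varphi(0-)>0>\varphi(0+)$. The integral is at most $(\lambda-1)\|w\|_{H^1}^2$ in absolute value. Therefore
\begin{equation}\label{eq:pos}
(\Gamma v,v)_{H^{-1}}\ge\|v\|_{H^{-1}}^2,\qquad v\in M,
\end{equation}
and in particular $\Gamma$ is one-to-one.

\emph{Step 3. The operator $\Gamma$ is onto.} Write a given $f\in H^{-1}$ as $f=f_0+(f_1)_x$ with $f_0,f_1\in L^2$, and put $p=\lambda/(2\varphi)$. This function is bounded, with $p\ge1/2$ for $x<0$ and $p\le-1/2$ for $x>0$. We look for $v=\vt+\Psi\delta$ with $2\varphi\vt=f_1+k$ and $k\in L^2$. The equation $\Gamma v=f$ then reads
\begin{equation}\label{eq:ode}
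k_x+pk+\lambda\Psi\delta=h,\qquad\text{where } h=f_0-pf_1\in L^2 .
\end{equation}
On each half-line, integrate from infinity toward the shock:
\[
k(x)=\int_{\pm\infty}^x\exp\Big(-\int_y^xp(s)\,ds\Big)\,h(y)\,dy,\qquad \pm x>0 .
\]
The exponential is at most $e^{-|x-y|/2}$, so $k\in L^2$ by Young's inequality. On each half-line we have $k_x+pk=h$, so $k$ is of class $H^1$ there. Hence, as distributions on $\RR$,
\[
k_x+pk=h+\big(k(0+)-k(0-)\big)\delta ,
\]
and \eqref{eq:ode} holds with $\Psi=\big(k(0-)-k(0+)\big)/\lambda$.

\emph{Step 4. Conclusion.} We have shown that the bounded operator $L:D\to E$ is bijective. It is therefore an isomorphism, and so is $\mu-L$ for small $\mu>0$. By \eqref{eq:skew} and \eqref{eq:pos}, $(LU,U)\le0$ for the scalar product on $E$ formed from those of Steps 1 and 2. Thus (S1) applies.
\end{proof}

\section{Linearized stability for the Schr\"odinger--Burgers system}\label{sec:3}

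\subsection{Stability statement}

Perturbing the reference solution in the direction $(e^{ibt}u,v)$ leads to the linearized problem
\begin{equation}\label{eq:lin}
\begin{aligned}
iu_t+u_{xx}&=(\varphi+b-2\eps r^2)u-\eps r^2\overline u+rv,\\
v_t+2(\varphi v)_x&=2\eps\,(r\Real u)_x,\\
(u,v)|_{t=0}&=(u_0,v_0).
\end{aligned}
\end{equation}
For $v=\vt+\Psi\delta$, the products are $\varphi v=\varphi\vt$ and $rv=r\vt+r(0)\Psi\delta$. In terms of $U=(u,v)$, the system is $U_t=\Lcal U$, where
\begin{equation}\label{eq:split}
\Lcal=L+B+R
\end{equation}
and
\[
\begin{aligned}
B(u,v)&=\big(0,\ 2\eps(r\Real u)_x\big),\\
R(u,v)&=\big(-i\,[(b-\lambda-2\eps r^2)u-\eps r^2\overline u+rv],\ \lambda v\big).
\end{aligned}
\]
Multiplication by $r\in W^{1,\infty}$ is bounded on $H^1$ and, by duality, on $H^{-1}$. Since $L^2\subset M$, it follows that
\begin{equation}\label{eq:bdd}
B:D\to D\quad\text{and}\quad R:E\to E\quad\text{are bounded}.
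\end{equation}
In particular, $\Lcal$ is bounded from $D$ to $E$.

The following is Definition~3.1 of \cite{ADFL}, with its integral identities written out.

\begin{definition}\label{def}
A pair $U=(u,v)$ is a \emph{weak solution} of \eqref{eq:lin} on $(0,T)$, with data $U_0=(u_0,v_0)$, if the following two conditions hold.
\begin{enumerate}
\item One has $u\in L^\infty(0,T;H^1_\CC)$ and $v=\vt+\Psi(t)\delta$, with $\vt\in L^\infty(0,T;L^2)$ and $\Psi\in L^\infty(0,T)$. In other words, $U\in L^\infty(0,T;D)$.
\item The equations and the initial conditions hold in the sense of distributions: for every test function $\Phi\in C_c^\infty([0,T)\times\RR;\CC\times\RR)$,
\begin{equation}\label{eq:weak}
\int_0^T\big(\langle U,\Phi_t\rangle+\langle\Lcal U,\Phi\rangle\big)\,dt+\langle U_0,\Phi(0)\rangle=0 .
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}[Linearized stability of the shock]\label{thm}
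Let $b\in\RR$ and $\eps\ge0$, and let $r,\varphi$ satisfy \eqref{eq:H}, as the reference solution \eqref{eq:profile} does. For every $T>0$ and every $(u_0,v_0)\in H^1_\CC\times M$, the problem \eqref{eq:lin} has exactly one weak solution. This solution belongs to $C([0,T];D)\cap C^1([0,T];E)$, and
\begin{equation}\label{eq:main}
\|u(t)\|_{H^1}+\|\vt(t)\|_{L^2}+|\Psi(t)|\le Ce^{Ct}\big(\|u_0\|_{H^1}+\|v_0\|_M\big),\qquad 0\le t\le T,
\end{equation}
where $C$ is independent of $T$ and of the data.
\end{theorem}

\begin{remark}
In view of the continuous embeddings $H^1\subset L^2\subset M\subset H^{-1}$, the theorem applies to all data in $H^1_\CC\times H^1$ and, after enlarging $C$, gives
\[
\|(u,v)\|_{L^\infty(0,T;H^1\times H^{-1})}\le G_T\big(\|(u_0,v_0)\|_{H^1\times H^1}\big),
\qquad G_T(s)=Ce^{CT}s .
\]
This is the full statement of \cite[Theorem 3.3]{ADFL}. The weakly coupled result \cite[Theorem 2.1]{ADFL} is contained in the case $\eps=0$, since $\|v_0\|_M=\|v_0\|_{L^2}$ when $v_0\in L^2$.
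\end{remark}

\subsection{Proof of stability}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Step 1. The operator $\Lcal$ is a generator.} By Proposition~\ref{prop} and \eqref{eq:bdd}, the operator $K=BL^{-1}$ is bounded from $E$ to $D$. Explicitly,
\[
K(f,g)=\big(0,\ 2\eps\,(r\Real(iA^{-1}f))_x\big),
\]
which shows that $K^2=0$. Hence $P=I+K$ is an automorphism of $E$, with inverse $I-K$, and $PD=D$. On $D$ we have $L+B=PL$, so \eqref{eq:split} becomes $\Lcal=PL+R$, and
\begin{equation}\label{eq:conj}
P^{-1}\Lcal P=LP+P^{-1}RP=L+\big(LK+P^{-1}RP\big).
\end{equation}
The operator in parentheses is bounded on $E$. By Proposition~\ref{prop} and (S2), the right-hand side of \eqref{eq:conj} generates a strongly continuous semigroup $S_0(t)$. Consequently $\Lcal$, with domain $PD=D$, generates $S(t)=PS_0(t)P^{-1}$.

\emph{Step 2. Existence and the estimate.} For $U_0\in D$, let $U(t)=S(t)U_0$. Every $V\in D$ satisfies $V=L^{-1}P^{-1}(\Lcal V-RV)$, whence
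\begin{equation}\label{eq:graph}
\|V\|_D\le C\big(\|\Lcal V\|_E+\|V\|_E\big).
\end{equation}
By (S3), $U\in C^1([0,T];E)$ and $U_t=\Lcal U=S(t)\Lcal U_0$. Applying \eqref{eq:graph} to $U(t)-U(s)$ shows that $U\in C([0,T];D)$. Applying it to $U(t)$ gives
\[
\|U(t)\|_D\le Ce^{Ct}\big(\|\Lcal U_0\|_E+\|U_0\|_E\big)\le Ce^{Ct}\|U_0\|_D ,
\]
which is \eqref{eq:main}. An integration by parts in time yields \eqref{eq:weak}.

\emph{Step 3. Uniqueness.} Let $U$ be a weak solution with zero data. In \eqref{eq:weak} take $\Phi=\eta(t)\phi(x)$, where $\phi$ runs through a countable set of test functions that is dense in $H^1_\CC\times H^1$. This gives $U(t)=\int_0^t\Lcal U(s)\,ds$ in $E$ for almost every $t$. The primitive $V(t)=\int_0^tU(s)\,ds$ belongs to $C([0,T];D)$, and the last identity says that $U=\Lcal V$ almost everywhere. Thus $V\in C^1([0,T];E)$, with $V_t=\Lcal V$ and $V(0)=0$. By (S3), $V=0$, and therefore $U=0$. Uniqueness follows by linearity.
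\end{proof}

\begin{remark}
The change of unknown $U\mapsto P^{-1}U$ leaves $u$ unchanged and replaces $v$ by
\[
v+2\eps\,\big(r\Imag A^{-1}u\big)_x .
\]
Since $u_t=-iAu$ to leading order, the time derivative of the correction cancels the source $2\eps(r\Real u)_x$, which is the only coupling term that is unbounded on $E$. The potential $\varphi$ is kept inside $A$ because multiplication by a function with a jump is not bounded on $H^{-1}$.
\end{remark}

\end{document}
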